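# Sharp averaging rates and fluctuations for fully coupled slow–fast systems driven by fractional Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study slow–fast systems with scale separation $\eta$ whose slow component is driven by $\sqrt\epsilon\,W^H$, $H>1/2$. Every coefficient may depend on both components. We prove that the averaging error has exact order $(\eta+\epsilon\eta^{2H-1})^{1/2}$ in every $L^p$ and on every finite time interval, uniformly in $\epsilon\in[0,1]$. We also identify the fluctuations for every relative scaling of $\epsilon$ and $\eta$. This contains the two main theorems of Bourguin, Gailus and Spiliopoulos. For $\epsilon=1$ it gives the fractional fluctuation theorem in the presence of feedback.

## 1. Previous results and what is new

Fix $H\in(1/2,1)$ and $T>0$. For $\epsilon\in[0,1]$ and $\eta\in(0,1]$ consider
$$
\begin{aligned}
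dX_t&=c(X_t,Y_t)\,dt+\sqrt\epsilon\,\sigma(X_t,Y_t)\,dW^H_t,&X_0&=x_0\in\mathbb R^m,\\
dY_t&=\eta^{-1}f(X_t,Y_t)\,dt+\eta^{-1/2}\tau(X_t,Y_t)\,dB_t,&Y_0&=y_0\in\mathbb R^n.
\end{aligned}\tag{1}
$$
Here $W^H$ is a $d$-dimensional fractional Brownian motion and $B$ is an independent Brownian motion. Dependence of $f$ or $\tau$ on $x$ is called *feedback*. It destroys the independence of $Y$ and $W^H$.

Let $\bar c,\bar\sigma$ be the averages of $c,\sigma$ under the invariant law of the fast equation with $x$ frozen, and let
$$
d\bar X^\epsilon_t=\bar c(\bar X^\epsilon_t)\,dt+\sqrt\epsilon\,\bar\sigma(\bar X^\epsilon_t)\,dW^H_t,\qquad \bar X^\epsilon_0=x_0.\tag{2}
$$

The best previous results known to us are the following.

* **Bourguin, Gailus and Spiliopoulos [BGS]** take $\sigma,f,\tau$ independent of $x$. They bound $X-\bar X^0$ by $\sqrt\epsilon+\sqrt\eta$ in $L^p$, and find the limit of $(X-\bar X^0)/\sqrt\epsilon$ when $\eta/\epsilon$ has a finite limit. They require the growth of $\nabla_xc$ to be dominated by the dissipation of $f$, and $pT$ to lie below a resulting threshold.
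* **Hairer and Li [HL1]** prove $X\to\bar X^1$ in probability for $\epsilon=1$. They allow feedback when $Y$ lives on a compact manifold, but obtain no sharp rate or fluctuation limit. In [HL2] they discover the scale $\eta^{H-1/2}$ and the covariance $\Sigma_H$ below, and state that their analysis does not cover feedback.
* **Li, Piernot, Sobczak and Ying [LPSY]** find the limit of $\eta^{1/2-H}(X-\bar X^1)$ for $\epsilon=1$, when $Y$ is stationary and independent of $W^H$.
* **Yang and Xu [YX]** obtain fluctuation theorems with feedback in two cases: $\epsilon=\eta$, and $\epsilon=1$ with $\sigma$ independent of $y$. In both cases the scale is $\sqrt\eta$, and oscillations of $\sigma$ do not contribute to the limit.

We allow feedback and $\sigma=\sigma(x,y)$ together, for all $\epsilon\in[0,1]$, with a noncompact fast variable and polynomially growing coefficients. In this setting we prove matching upper and lower bounds (Theorem 1) and the fluctuation limit in every regime (Theorem 2). Corollary 3 removes the restrictions of [BGS] listed above.

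Our hypotheses include those of [BGS]. They are not nested with those of the other papers. For example, [LPSY] allows autonomous Markov processes that are not diffusions. We do not treat $H\le1/2$, the large-noise scaling of [HL2], or the singular-drift model in Section 5 of [BGS].

## 2. Assumptions and results

Write $\langle y\rangle=(1+|y|^2)^{1/2}$ and $a=\tau\tau^\top$. All coefficients are Borel. Throughout, $a$ is bounded and uniformly positive definite, and
$$
y\cdot f(x,y)\le C_0-\kappa_0|y|^2\qquad\text{for some }C_0,\kappa_0>0.\tag{3}
$$
Fix $r\in[0,1)$ and $\theta\in(2-2H,1)$. A family of functions $\phi$ on $\mathbb R^n$ is **tame** if there are $C,q$, common to the family, such that
$$
|\phi(y)|\le C\langle y\rangle^q,\qquad|\phi(y+z)-\phi(y)|\le C\langle y\rangle^q|z|^\theta\quad(|z|\le1).
$$
Products of tame families are tame. We assume one of the following.

**(A) Full coupling.** The coefficients $\sigma,f,a$ are $C^3$ in $x$, and $c$ is $C^2$ in $x$. As families of functions of $y$ indexed by $x$, the derivatives $\nabla_x^i\sigma,\nabla_x^if,\nabla_x^ia$ $(0\le i\le3)$ and $\langle x\rangle^{-r}\nabla_x^ic$ $(0\le i\le2)$ are tame.

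**(B) The model of [BGS].** The coefficients $\sigma,f,\tau$ do not depend on $x$. The functions $f,a,c$ are locally Hölder in $y$, $c$ is $C^2$ in $x$, and
$$|\sigma(y)|+\langle x\rangle^{-r}\sum_{i=0}^2|\nabla^i_xc(x,y)|\le C\langle y\rangle^q.$$

The hypotheses of Theorems 1 and 2 of [BGS] imply our standing assumptions and (B).

**Solutions.** We use the Mandelbrot–Van Ness representation
$$
W^H_t=\int_{-\infty}^t\Big(\int_0^tk(s-v)\,ds\Big)dW_v,\qquad k(u)=c_Hu^{H-3/2}1_{u>0},
$$
normalised by $\int_0^\infty k(u)k(u+v)\,du=H(2H-1)v^{2H-2}$. The pair $(W,B)$ is a Brownian motion for a filtration $(\mathcal F_t)_{0\le t\le T}$, and $(W_t)_{t\le0}$ is $\mathcal F_0$-measurable.

A solution of (1) is a continuous adapted pair with $X$ Hölder of every order below $H$. The $dW^H$ integral is a Young integral under (A), and a Wiener integral conditional on $Y$ under (B). Our results hold for every solution. If the coefficients in (A) are also jointly $C^2$, a unique solution exists by [GN] and localisation. Explosion is excluded by (3) and the pathwise bound in the proof of Proposition 9.

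**Covariances.** Let $P^x_t$ and $\mu_x$ be the semigroup and invariant law of
$$L_x=f(x,\cdot)\cdot\nabla_y+\tfrac12a(x,\cdot):\nabla_y^2.$$
Put $g_0=c-\bar c$ and $g_j=\sigma_j-\bar\sigma_j$, where $\sigma_1,\dots,\sigma_d$ are the columns of $\sigma$. With $g_j^x=g_j(x,\cdot)$ and $\mathsf C_j(x,v)=\mu_x(g_j^x\otimes P^x_vg_j^x)$, define
$$
\Sigma_0(x)=\int_0^\infty(\mathsf C_0+\mathsf C_0^\top)(x,v)\,dv,\qquad
\Sigma_H(x)=H(2H-1)\sum_{j=1}^d\int_0^\infty v^{2H-2}(\mathsf C_j+\mathsf C_j^\top)(x,v)\,dv.
$$

**Notation.** We write $z_{s,t}=z_t-z_s$, and $\|\cdot\|_p$ for the $L^p(\Omega)$ norm. The norm of the Hölder space $\mathcal C^\beta$ on $[0,T]$ is $|z|_\beta=\sup|z|+[z]_\beta$. Set
$$
\rho=(\eta+\epsilon\,\eta^{2H-1})^{1/2}.
$$

**Theorem 1 (sharp rate).** Assume (A) or (B). For all $p<\infty$ and $\beta<1/2$ there is $C$ such that
$$
\big\|\,|X-\bar X^\epsilon|_\beta\big\|_p\le C\rho\qquad\text{for all }\epsilon\in[0,1],\ \eta\in(0,1].
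$$
If neither $c(x_0,\cdot)$ nor $\sigma(x_0,\cdot)$ is a.e. constant, there are $c_1,\eta_0>0$ such that
$$E\sup_{t\le T}|X_t-\bar X^\epsilon_t|\ge c_1\rho\qquad\text{for all }\epsilon\in[0,1],\ \eta\le\eta_0.$$

**Theorem 2 (fluctuations).** Assume (A) or (B). Let $\eta\to0$, $\epsilon\to\epsilon_*$ and $\eta/\rho^2\to\nu\in[0,1]$. Put $\bar X=\bar X^{\epsilon_*}$ and $\Gamma=\nu\Sigma_0+(1-\nu)\Sigma_H$. For every $\beta<1/2$, the process $(X-\bar X^\epsilon)/\rho$ converges in law in $\mathcal C^\beta$, jointly with $W^H$, to the solution of
$$
dZ=\nabla\bar c(\bar X)Z\,dt+\sqrt{\epsilon_*}\sum_{j=1}^d\nabla\bar\sigma_j(\bar X)Z\,dW^{H,j}+\Gamma(\bar X)^{1/2}d\hat B,\qquad Z_0=0.
$$
Here $\hat B$ is a Brownian motion independent of $W^H$.

Every sequence with $\eta\to0$ has a subsequence of this type. The three regimes are:

| Regime | Order of $\rho$ | $\Gamma$ |
|---|---|---|
| $\epsilon\ll\eta^{2-2H}$ | $\sqrt\eta$ | $\Sigma_0$ |
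| $\epsilon\sim b\,\eta^{2-2H}$ | $\sqrt\eta$ | $(\Sigma_0+b\Sigma_H)/(1+b)$ |
| $\epsilon\gg\eta^{2-2H}$ | $\sqrt\epsilon\,\eta^{H-1/2}$ | $\Sigma_H$ |

**Corollary 3 (small noise).** Assume (A) or (B). For all $T,p<\infty$,
$$\Big\|\sup_{t\le T}|X_t-\bar X^0_t|\Big\|_p\le C(\sqrt\epsilon+\sqrt\eta).$$
If $\epsilon,\eta\to0$ and $\eta/(\epsilon+\eta)\to\lambda\in[0,1]$, then $(X-\bar X^0)/\sqrt{\epsilon+\eta}$ converges in law in $\mathcal C^\beta$, $\beta<1/2$, to the solution of
$$
dZ=\nabla\bar c(\bar X^0)Z\,dt+\sqrt\lambda\,\Sigma_0(\bar X^0)^{1/2}d\hat B+\sqrt{1-\lambda}\,\bar\sigma(\bar X^0)\,dW^H,\qquad Z_0=0.
$$

By Lemma 5 below, $\Sigma_0^{1/2}$ is the matrix $\Sigma_\Phi$ of [BGS]. Thus case (B) with $\lambda<1$ contains their two main theorems.

**Method.** From [HL1] we take two ideas. We view $X$ as a solution of (2) with a residual, and we compare $Y$ with the frozen dynamics conditionally on the fractional noise. Sharpness comes from cutting the kernel $k$ into dyadic pieces. Lags above $\eta$ are controlled by the mixing of $Y$, conditionally on $W$. Lags below $\eta$ are controlled by the independent increments of $W$.

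Sections 3–7 assume (A), and Section 8 treats (B). Constants hidden in $\lesssim$ never depend on $\epsilon$, $\eta$, time variables or scale variables. The constants $q,\kappa>0$ may change from line to line.

## 3. The frozen dynamics

By (3), $L_x\langle y\rangle^p\le C_p-\kappa_p\langle y\rangle^p$ uniformly in $x$, for every $p\ge2$. Itô's formula gives
$$
P^x_t\langle\cdot\rangle^p(y)\lesssim\langle y\rangle^p,\qquad\mu_x\langle\cdot\rangle^p\lesssim1,\qquad\|Y_t\|_p\lesssim1.\tag{4}
$$

For continuous $\phi$ of polynomial growth, $P^x_t\phi$ is a classical solution of $\partial_tu=L_xu$ for $t>0$, continuous at $t=0$. We use the interior Schauder estimates [K], the parabolic Harnack inequality [KS], and the following form of Harris' theorem [HM].

Suppose a Markov kernel $P$ satisfies $PV\le\lambda V+b$ with $V\ge0$ and $\lambda<1$. Suppose also that $P(y,\cdot)\ge\delta\pi$ on $\{V\le N\}$, where $\delta>0$, $\pi$ is a probability measure and $N>2b/(1-\lambda)$. Then $P$ has a unique invariant law, and its iterates converge geometrically in the supremum norm weighted by $1+V$. The constants depend only on $\lambda,b,\delta,N$.

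**Lemma 4.** The following hold uniformly in $x,x'$, $t>0$ and $\phi$ in a tame family.

(a) $|P^x_t\phi(y)-\mu_x\phi|\lesssim e^{-\kappa t}\langle y\rangle^q$. This uses only the polynomial bound on $|\phi|$.

(b) $|\nabla P^x_t\phi(y)|+|\nabla^2P^x_t\phi(y)|\lesssim t^{\theta/2-1}e^{-\kappa t}\langle y\rangle^q$, and the family $\{P^x_t\phi\}$ is tame.

(c) The function $\Pi_x\phi=\int_0^\infty(P^x_t\phi-\mu_x\phi)\,dt$ solves $L_x\Pi_x\phi=\mu_x\phi-\phi$. Its derivatives of order at most two form a tame family.

(d) $|P^{x'}_t\phi(y)-P^x_t\phi(y)|\lesssim|x'-x|\langle y\rangle^q$, and
$$
\mu_{x'}\phi=\mu_x\phi+\mu_{x'}\big((L_{x'}-L_x)\Pi_x\phi\big).\tag{5}
$$

*Proof.* (a) Harnack's inequality gives $P_1^x(y,\cdot)\ge\delta_NP^x_{1/2}(0,\cdot)$ for $|y|\le N$, with $\delta_N>0$ independent of $x$. Apply Harris' theorem with $V=\langle y\rangle^q$, and use (4) for noninteger times.

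(b) For $t\le1$, the frozen process started at $y$ moves by $O(\sqrt t\langle y\rangle^q)$ in $L^2$. Hence
$$
|P^x_t\phi(y)-\phi(y)|\lesssim t^{\theta/2}\langle y\rangle^q\qquad(t\le1).\tag{6}
$$
Let $Q=(t-\ell^2,t]\times B_\ell(y)$ with $\ell=\frac12(t\wedge1)^{1/2}\langle y\rangle^{-q_0}$. For a large fixed $q_0$, rescaling $Q$ to a unit cylinder gives coefficients with uniformly bounded $\theta$-Hölder norms. Schauder's estimate for $u=P^x_\cdot\phi$, together with (6) and (a), yields
$$
\ell|\nabla u(t,y)|+\ell^2|\nabla^2u(t,y)|\lesssim\operatorname{osc}_Qu\lesssim(t\wedge1)^{\theta/2}e^{-\kappa t}\langle y\rangle^q.
$$
This proves the derivative bounds. It also gives $|\nabla u|\lesssim(t\wedge1)^{(\theta-1)/2}\langle y\rangle^q$. For tameness, use this last bound for increments $|z|\le\sqrt t$, and use (6) for $\sqrt t<|z|\le1$.

(c) Integrate (a) and (b) in $t$. Then apply the elliptic Schauder estimate on balls of radius $\frac12\langle y\rangle^{-q_0}$.

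(d) Apply (b) and (4) in Duhamel's formula
$$P^{x'}_t\phi-P^x_t\phi=\int_0^tP^{x'}_{t-s}(L_{x'}-L_x)P^x_s\phi\,ds.$$
Letting $t\to\infty$ gives (5), by (a) and dominated convergence. ∎

The next lemma is of a standard type; compare [PV].

**Lemma 5.** The functions $\bar\sigma,\nabla\bar\sigma,\nabla^2\bar\sigma$ are bounded and Lipschitz. Also $\bar c\in W^{2,\infty}_{\rm loc}$, with $|\nabla^i\bar c(x)|\lesssim\langle x\rangle^r$ for $i\le2$.

The matrices $\Sigma_0,\Sigma_H$ are continuous, positive semidefinite and $O(\langle x\rangle^2)$. With $\Phi=\Pi_xc(x,\cdot)$, we have $\Sigma_0(x)=\mu_x(\nabla\Phi\,a\,\nabla\Phi^\top)$. Finally, $\Sigma_0(x)\neq0$ unless $c(x,\cdot)$ is a.e. constant, and $\Sigma_H(x)\neq0$ unless $\sigma(x,\cdot)$ is a.e. constant.

*Proof.* For $|z|\le1$ put $D_z=(L_{x+z}-L_x)\Pi_x$. By Lemma 4(c), the operators $|z|^{-1}D_z$ preserve tameness. Iterating (5) gives
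$$
\bar\sigma(x+z)=\sum_{i=0}^2\mu_x\big(D_z^i\sigma(x+z,\cdot)\big)+O(|z|^3).
$$
Now expand $\sigma,f,a$ in $z$ by Taylor's formula. This shows that $\bar\sigma(x+z)$ is a polynomial of degree at most two in $z$, plus $O(|z|^3)$, uniformly in $x$.

Third derivatives of a mollifier annihilate such polynomials. So the mollifications of $\bar\sigma$ have uniformly bounded third derivatives. Since $\bar\sigma$ is bounded, it belongs to $W^{3,\infty}$. The same argument, with one order less and a factor $\langle x\rangle^r$, treats $\bar c$.

By Lemma 4, $\mathsf C_j(x,v)$ is continuous in $x$ and $O(\langle x\rangle^2e^{-\kappa v})$. This gives the continuity and growth of $\Sigma_0$ and $\Sigma_H$.

For the stationary frozen process $Y^x$, Itô's formula gives
$$\int_0^tg_0^x(Y^x_s)\,ds=\Phi(Y^x_0)-\Phi(Y^x_t)+\int_0^t(\nabla\Phi\,\tau)(Y^x_s)\,dB_s.$$
Comparing covariances as $t\to\infty$ proves the formula for $\Sigma_0$. By ellipticity $\mu_x$ has a positive density. So $\Sigma_0(x)=0$ forces $\Phi$ to be constant, and then $g_0^x=0$.

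Finally, $\Sigma_H(x)$ is a positive multiple of $\sum_{j\ge1}\int_{\mathbb R}|\omega|^{1-2H}S_j(\omega)\,d\omega$, where $S_j\ge0$ is the spectral density of $g_j^x(Y^x)$. It vanishes only if $g_j^x=0$ a.e. for all $j\ge1$. ∎

## 4. Estimating one scale of the noise

From now on $0\le s<t\le T$ and $h=t-s$. The following dyadic argument is in the spirit of Maxwell–Woodroofe [MW] and Lê [L].

**Lemma 6.** Let $p\ge2$, and let $I$ be an $L^p$ process adapted to a filtration $\mathcal H$, with $\|E[I_{u,v}|\mathcal H_u]\|_p\le\Psi(v-u)$. Let $\mathcal D_n$ be the partition of $[s,t]$ into $2^n$ equal intervals, and put $S_n=\sum_{[u,v]\in\mathcal D_n}E[I_{u,v}|\mathcal H_u]$. Then
$$
\|S_n\|_p\lesssim\sum_{i=0}^n2^{i/2}\Psi(2^{-i}h).\tag{7}
$$
Suppose in particular that $I=\int_0^\cdot U_v\,dv$, with $U$ adapted and
$$\|E[U_v|\mathcal H_u]\|_p\le D(e^{-\kappa(v-u)/\ell}+b)\qquad\text{for all }u\le v.$$
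Then
$$
\|I_{s,t}\|_p\lesssim D(\sqrt{\ell h}+bh),\qquad\|E[I_{s,t}|\mathcal H_s]\|_p\lesssim D(\ell+bh).\tag{8}
$$

*Proof.* With $w$ the midpoint of $[u,v]$,
$$
S_{i+1}-S_i=\sum_{[u,v]\in\mathcal D_i}\big(E[I_{w,v}|\mathcal H_w]-E[I_{w,v}|\mathcal H_u]\big).
$$
This is a sum of $2^i$ martingale differences, each of norm at most $2\Psi(2^{-i-1}h)$. The Burkholder and Minkowski inequalities give (7).

In the special case we may take $\Psi(h)=CD(h\wedge\ell+bh)$. Moreover $I_{s,t}-S_n$ is a sum of $2^n$ martingale differences of norm $O(2^{-n})$, so it tends to zero in $L^p$. Summing the series in (7) gives (8). ∎

**Decomposition of the noise.** For $\ell>0$ define
$$
\zeta^\ell_t=\int_{-\infty}^{t-\ell}k(t-v)\,dW_v,\qquad\xi^\ell_t=\zeta^{\ell/2}_t-\zeta_t^\ell=\int_{t-\ell}^{t-\ell/2}k(t-v)\,dW_v.
$$
Both have $L^p$ norm $O(\ell^{H-1})$, and $E[\xi_t^\ell|\mathcal F_{t-\ell}]=0$ for $t\ge\ell$.

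The increment of $W^H-\int_0^\cdot\zeta^\ell$ over $[s,t]$ has $L^p$ norm $\lesssim\min(h^H,\ell^{H-1/2}h^{1/2})$. The first bound holds because $k\ge0$. The second is Young's convolution inequality. By interpolation and Kolmogorov's criterion, this process tends to zero in $L^p(\Omega;\mathcal C^\alpha)$ as $\ell\to0$, for each $\alpha<H$.

Consequently, if $U$ has Hölder paths of some order greater than $1-H$, continuity of the Young integral gives
$$
\int_s^tU\,dW^H=\int_s^tU_v\zeta^\ell_v\,dv+\sum_{i\ge0}\int_s^tU_v\,\xi_v^{2^{-i}\ell}\,dv,\tag{9}
$$
with convergence in probability.

**Freezing.** Let $\mathcal G_t=\mathcal F_t\vee\sigma(W_u:u\le T)$. Then $B$ is a $\mathcal G$-Brownian motion, while $\zeta^\ell$ and $\xi^\ell$ are $\mathcal G_0$-measurable.

**Lemma 7.** Let $\{\phi_x\}$ be a jointly measurable tame family, and let $1\le p<p'$. For every $\mathcal G_s$-measurable random point $x$,
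$$
\big\|E[\phi_x(Y_t)|\mathcal G_s]-P^x_{(t-s)/\eta}\phi_x(Y_s)\big\|_p\lesssim\sup_{v\in[s,t]}\big\||X_v-x|\wedge1\big\|_{p'}.
$$

*Proof.* Apply Itô's formula in the filtration $\mathcal G$ to $v\mapsto P^x_{(t-v)/\eta}\phi_x(Y_v)$ on $[s,t']$, where $t'<t$. The stochastic integral is a martingale by Lemma 4(b) and (4). The drift is $\eta^{-1}(L_{X_v}-L_x)P^x_{(t-v)/\eta}\phi_x(Y_v)$. It is bounded by a constant times
$$
\eta^{-1}\Big(\frac{t-v}\eta\Big)^{\theta/2-1}e^{-\kappa(t-v)/\eta}\,(|X_v-x|\wedge1)\,\langle Y_v\rangle^q.
$$
The deterministic factor has integral $O(1)$. Use Hölder's inequality and (4), and let $t'\uparrow t$. ∎

**Lemma 8.** Let $g=\sigma$ or $g=\sigma-\bar\sigma$, and let $I=\int_0^\cdot g(X_v,Y_v)\xi_v^\ell\,dv$. For $2\le p<p'$ put
$$\omega(\ell)=\sup_{|v-u|\le\ell}\big\||X_{u,v}|\wedge1\big\|_{p'}.$$
Then
$$
\|I_{s,t}\|_p\lesssim\ell^{H-1}\big(\sqrt{\ell h}+\omega(\ell)h\big),\qquad\|E[I_{s,t}|\mathcal F_s]\|_p\lesssim\ell^{H-1}\big(\ell+\omega(\ell)h\big).
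$$

*Proof.* Let $U_v$ be the integrand. By (4), $\|U_v\|_p\lesssim\ell^{H-1}$.

Suppose $w=v-\ell\ge0$, and fix $p_1\in(p,p')$. We have $|g(x,y)-g(x',y)|\lesssim(|x-x'|\wedge1)\langle y\rangle^q$. So Lemma 7 with $x=X_w$ gives
$$
E[g(X_v,Y_v)|\mathcal G_w]=P^{X_w}_{\ell/\eta}g(X_w,\cdot)(Y_w)+e,\qquad\|e\|_{p_1}\lesssim\omega(\ell).
$$
The first term on the right is $\mathcal F_w$-measurable. The variable $\xi_v^\ell$ is $\mathcal G_w$-measurable and is centred given $\mathcal F_w$. Therefore
$$E[U_v|\mathcal F_w]=E[e\,\xi_v^\ell|\mathcal F_w],$$
which has $L^p$ norm $O(\ell^{H-1}\omega(\ell))$.

Combining the cases $v-u\le\ell$ and $v-u>\ell$ gives
$$\|E[U_v|\mathcal F_u]\|_p\lesssim\ell^{H-1}\big(e^{-(v-u)/\ell}+\omega(\ell)\big).$$
Now apply (8) with $\mathcal H=\mathcal F$. ∎

## 5. Moment bounds

Fix $\alpha\in(1-\theta/2,H)$. In particular $\alpha>1/2$.

**Proposition 9.** For every $p<\infty$, $\|X_{s,t}\|_p\lesssim h^H$. Hence $\||X|_\alpha\|_p\lesssim1$.

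*Proof.* Take $p\ge2$ and choose $\gamma$ with $\max(r,\frac1{2\alpha})<\gamma<1$. Put $N=\sup_{s<t}h^{-\alpha}\|X_{s,t}\|_p$.

We first show that $N<\infty$ for fixed $\eta$. Choose $\beta_0\in(1-\alpha,\theta/2)$. By (4) and Kolmogorov's criterion, $|Y|_{\beta_0/\theta}$ has all moments. Since $\alpha\gamma>\beta_0$,
$$
\sup|c(X,Y)|+|\sigma(X,Y)|_{\beta_0}\le\Xi\,(1+[X]_\alpha^\gamma)
$$
for a random variable $\Xi$ with all moments, which may depend on $\eta$. Young's estimate then gives $[X]_\alpha\le\Xi'(1+[X]^\gamma_\alpha)$ with $\Xi'$ of the same kind. Since $[X]_\alpha$ is a.s. finite and $\gamma<1$, it has all moments. So $N<\infty$.

We now prove the uniform bound. Take $p'=p/\gamma$ in Lemma 8. Since $|z|\wedge1\le|z|^\gamma$ and $\alpha\gamma>1/2$, we have $\omega(\ell)\lesssim N^\gamma\ell^{1/2}$. Apply (9) with $\ell=h$, and bound its first term by the triangle inequality:
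$$
\Big\|\int_s^t\sigma(X,Y)\,dW^H\Big\|_p\lesssim h^H+(1+N^\gamma)\sum_{i\ge0}(2^{-i}h)^{H-1/2}h^{1/2}\lesssim(1+N^\gamma)h^H.
$$
By Hölder's inequality and (4),
$$\|c(X_v,Y_v)\|_p\lesssim\|\langle X_v\rangle\|_p^\gamma\lesssim1+N^\gamma.$$
Hence $\|X_{s,t}\|_p\lesssim(1+N^\gamma)h^H$. It follows that $N\lesssim1+N^\gamma$, so $N\lesssim1$. The second claim follows from Kolmogorov's criterion. ∎

Abbreviate $g_j(t)=g_j(X_t,Y_t)$ for $0\le j\le d$. These variables are uniformly bounded in every $L^p$.

**Lemma 10.** For $p<\infty$, $s\le t\le t'\le T$ and $x=X_s$,
$$
\|E[g_j(t)|\mathcal G_s]\|_p\lesssim e^{-\kappa(t-s)/\eta}+\eta^\alpha,\tag{10}
$$
$$
\Big\|E[g_i(t)\otimes g_j(t')|\mathcal G_s]-P^x_{(t-s)/\eta}\big(g^x_i\otimes P^x_{(t'-t)/\eta}g_j^x\big)(Y_s)\Big\|_p\lesssim(t'-s)^H.\tag{11}
$$

*Proof.* The families $\langle x\rangle^{-r}g_j^x$ and $\langle x\rangle^{-2r}g_i^x\otimes P_v^xg_j^x$ are tame by Lemma 4(b). Powers of $\langle X\rangle$ are absorbed using Proposition 9 and Hölder's inequality.

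Replacing $g_j(t)$ by $g_j^x(Y_t)$ costs $O((t-s)^H)$ in every $L^p$, and similarly at $t'$. Applying Lemma 7 on $[t,t']$ and then on $[s,t]$ proves (11).

Since $\mu_xg_j^x=0$, Lemmas 7 and 4(a) bound the left side of (10) by a constant times $e^{-\kappa(t-s)/\eta}+(t-s)^H$. This proves (10) when $t-s\le\eta^{\alpha/H}$. Otherwise condition first at time $t-\eta^{\alpha/H}$, and use $\exp(-\kappa\eta^{\alpha/H-1})\lesssim\eta^\alpha$. ∎

The process $X$ solves (2) with the additional forcing term
$$
R_t=\int_0^tg_0(v)\,dv+\sqrt\epsilon\sum_{j=1}^d\int_0^tg_j(v)\,dW_v^{H,j}.
$$
Let $R^{[\ell]}$ be the same expression with $dW^H_v$ replaced by $\zeta_v^\ell\,dv$.

**Proposition 11.** For $2\le p<\infty$ and $\ell\le\eta$,
$$
\|R_{s,t}\|_p\lesssim\rho\,h^{1/2},\tag{12}
$$
$$
\|E[R_{s,t}|\mathcal F_s]\|_p\lesssim\rho\,(\eta^{1/2}+\eta^{\alpha-1/2}h),\tag{13}
$$
$$
\|R_{s,t}-R^{[\ell]}_{s,t}\|_p\lesssim\rho\,(\ell/\eta)^{H-1/2}h^{1/2}.\tag{14}
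$$

*Proof.* By Proposition 9, $\omega(\ell)\lesssim\ell^\alpha$. The two bounds of Lemma 8 therefore become
$$\ell^{H-1/2}h^{1/2}\qquad\text{and}\qquad\ell^{H-1/2}(\ell^{1/2}+\ell^{\alpha-1/2}h).$$
Sum them over dyadic scales using (9), and note that $\sqrt\epsilon\,\eta^{H-1/2}\le\rho$. This proves (14). It also proves (12) and (13) for $R-R^{[\eta]}$.

Let $U$ be the time derivative of $R^{[\eta]}$. Since $\zeta^\eta$ is $\mathcal G_0$-measurable, (10) and Hölder's inequality give
$$
\|E[U_v|\mathcal G_u]\|_p\lesssim(1+\sqrt\epsilon\,\eta^{H-1})\big(e^{-\kappa(v-u)/\eta}+\eta^\alpha\big).
$$
The prefactor is at most $2\rho\eta^{-1/2}$. So (8), with $\mathcal H=\mathcal G$ and $\ell=\eta$, proves (12) and (13) for $R^{[\eta]}$. ∎

## 6. Stability and the upper bound

It suffices to treat $\beta\in(1-\alpha,1/2)$. For a matrix-valued $A\in\mathcal C^\alpha$ and $F\in\mathcal C^\beta$ with $F_0=0$, let $\mathcal S_AF$ be the solution of the linear Young equation
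$$z_t=F_t+\int_0^tdA_v\,z_v.$$

Let $\Delta\le1$. Suppose $\Delta^\alpha[A]_{\alpha,J}\le c_*$ for all intervals $J$ of length at most $\Delta$, where $c_*=c_*(\alpha,\beta)$ is small. If $J$ has left endpoint $u$, Young's estimate gives
$$\Delta^\beta[z]_{\beta,J}\le[F]_\beta+\tfrac12\big(|z_u|+\Delta^\beta[z]_{\beta,J}\big).$$
Iterating over consecutive intervals yields
$$
|\mathcal S_AF|_\beta\le Ce^{C/\Delta}|F|_\beta,\tag{15}
$$
and the same bound holds on each $[0,t]$. The identity
$$\mathcal S_AF-\mathcal S_{A'}F=\mathcal S_A\int_0^\cdot d(A-A')\,\mathcal S_{A'}F$$
then shows that $(A,F)\mapsto\mathcal S_AF$ is continuous.

By Lemma 5 and [NR], equation (2) has a unique global solution. Put
$$
A^\epsilon_t=\int_0^t\nabla\bar c(\bar X^\epsilon_v)\,dv+\sqrt\epsilon\sum_{j=1}^d\int_0^t\nabla\bar\sigma_j(\bar X_v^\epsilon)\,dW_v^{H,j}.
$$

**Lemma 12.** There is a random variable $\Lambda\ge1$, not depending on $\epsilon$ and having all moments, which bounds $[W^H]_\alpha$, $|\bar X^\epsilon|_\alpha$ and the norm of $\mathcal S_{A^\epsilon}$.

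Suppose $\tilde X\in\mathcal C^\alpha$ solves (2) with an additional forcing term $F$, where $F_0=0$. Put $Z=\tilde X-\bar X^\epsilon$ and $\Xi=C\Lambda^2(1+|\tilde X|_\alpha)$ with $C$ large. Then
$$
|Z|_\beta\le4\Lambda^2\Xi^2|F|_\beta,\qquad|Z-\mathcal S_{A^\epsilon}F|_\beta\le\Lambda\Xi|Z|^2_\beta.\tag{16}
$$

*Proof.* The first part follows the argument of Hu and Nualart [HN]. Let $w=1+[W^H]_\alpha$, $S=\sup\langle\bar X^\epsilon\rangle$ and $\Delta=\delta w^{-1/\alpha}$ with $\delta\le1$. On an interval $J$ of length at most $\Delta$, Lemma 5 and Young's estimate give
$$
\Delta^\alpha\big([\bar X^\epsilon]_{\alpha,J}+[A^\epsilon]_{\alpha,J}\big)\le C\Delta S^r+C\delta^\alpha\big(1+\Delta^\alpha[\bar X^\epsilon]_{\alpha,J}\big).
$$
For $\delta$ at most a small constant $\delta_1$, the left side is therefore at most $C(\Delta S^r+\delta^\alpha)$.

Taking $\delta=\delta_1$ and summing over intervals gives $S\le C(S^r+w^{1/\alpha})$. Hence $S\le Cw^{1/\alpha}$. So the left side is at most $C\delta^\alpha$ for every $\delta\le\delta_1$. Choose $\delta$ to make this at most $c_*$. By (15) we may take $\Lambda=C\exp(Cw^{1/\alpha})$. This has all moments by Fernique's theorem, since $1/\alpha<2$.

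For the second part, write $Z=\mathcal S_{A^\epsilon}(F+Q)$, where
$$
\begin{aligned}
Q={}&\int_0^\cdot\big(\bar c(\tilde X)-\bar c(\bar X^\epsilon)-\nabla\bar c(\bar X^\epsilon)Z\big)\,dv\\
&+\sqrt\epsilon\int_0^\cdot\Big(\int_0^1(1-u)\nabla^2\bar\sigma(\bar X^\epsilon+uZ)[Z,Z]\,du\Big)dW^H.
\end{aligned}
$$
Let $z(t)$ be the $\mathcal C^\beta$ norm of $Z$ on $[0,t]$. By Lemma 5 and Young's estimate, the corresponding norm of $Q$ is at most $\Xi z(t)^2$. This proves the second inequality in (16). It also gives
$$
z(t)\le\Lambda|F|_\beta+\Lambda\Xi z(t)^2.
$$
The function $z$ is continuous with $z(0)=0$, because $Z\in\mathcal C^\alpha$ and $\alpha>\beta$.

If $4\Lambda^2\Xi|F|_\beta<1$, then $z$ cannot reach the value $(2\Lambda\Xi)^{-1}$, and so $z(T)\le2\Lambda|F|_\beta$. Otherwise $z(T)\le\Xi\le4\Lambda^2\Xi^2|F|_\beta$. ∎

**Proof of the upper bound in Theorem 1.** By (12) and Kolmogorov's criterion, $\||R|_\beta\|_p\lesssim\rho$ for all $p$. Apply (16) with $\tilde X=X$ and $F=R$. Proposition 9 and Hölder's inequality give
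$$
\big\||X-\bar X^\epsilon|_\beta\big\|_p\lesssim\rho,\qquad\big\||X-\bar X^\epsilon-\mathcal S_{A^\epsilon}R|_\beta\big\|_p\lesssim\rho^2.\tag{17}
$$
The first inequality is the upper bound. ∎

We also apply (16) with $\tilde X=\bar X^{\epsilon'}$ and $F=(\sqrt{\epsilon'}-\sqrt\epsilon)\int_0^\cdot\bar\sigma(\bar X^{\epsilon'})\,dW^H$. This gives, in every $L^p(\Omega;\mathcal C^\beta)$,
$$
\bar X^{\epsilon'}-\bar X^\epsilon=O\big(|\sqrt{\epsilon'}-\sqrt\epsilon|\big),\qquad\bar X^\epsilon-\bar X^0=\sqrt\epsilon\,\mathcal S_{A^0}\!\int_0^\cdot\bar\sigma(\bar X^0)\,dW^H+O(\epsilon).\tag{18}
$$
By Lemma 5 it follows that $A^\epsilon\to A^{\epsilon_*}$ in $\mathcal C^\alpha$, in probability, as $\epsilon\to\epsilon_*$.

## 7. Fluctuations

We work along a sequence as in Theorem 2 and put $M=R/\rho$.

**Lemma 13.** Let $\Delta=K\eta$ with $\log(1/\eta)\le K\le2\log(1/\eta)$. Then, in $L^1$ and uniformly in $s\le T-\Delta$,
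$$
E[M_{s,s+\Delta}^{\otimes2}|\mathcal F_s]=\Delta\,\Gamma(X_s)+o(\Delta),\qquad E[M_{s,s+\Delta}\otimes W_{s,s+\Delta}|\mathcal F_s]=o(\Delta).
$$

*Proof. Step 1: truncation and rescaling.* By (14), replacing $R$ by $R^{[\eta/K]}$ changes $M_{s,s+\Delta}$ by $o(\sqrt\Delta)$ in $L^2$. By (12) and the Cauchy–Schwarz inequality, we may make this replacement.

Put $\tilde W_u=\eta^{-1/2}(W_{s+\eta u}-W_s)$. Then $R^{[\eta/K]}_{s,s+\Delta}/\rho=\sqrt\eta\,V$, where
$$
V=\sum_{j=0}^db_j\int_0^Kg_j(s+\eta u)\,\chi^j_u\,du,\qquad\chi^0=1,\qquad\chi^j_u=\int_{-\infty}^{u-1/K}k(u-w)\,d\tilde W^j_w\quad(j\ge1).
$$
Here $b_0^2=\eta/\rho^2\to\nu$, and $b_j^2=1-b_0^2$ for $j\ge1$. We must show that
$$E[V^{\otimes2}|\mathcal F_s]=K\Gamma(X_s)+o(K),\qquad E[V\otimes\tilde W_K|\mathcal F_s]=o(K).$$

*Step 2: the noise.* Each $\chi_u^j$ is $\mathcal G_s$-measurable, with $\|\chi_u^j\|_p\lesssim K^{1-H}$. We have $E\chi_u^i\chi^j_{u'}=0$ for $i\ne j$. For $j\ge1$ and $v>0$,
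$$
E\chi^j_u\chi^j_{u+v}=\Theta_K(v):=\int_{1/K}^\infty k(w)k(w+v)\,dw\ \uparrow\ H(2H-1)v^{2H-2}\qquad(K\to\infty).
$$
For $j\ge1$, the conditional mean $\bar\chi^j_u=E[\chi^j_u|\mathcal F_s]$ has $L^p$ norm $O(u^{H-1})$. The process $\chi-\bar\chi$ is centred and independent of $\mathcal F_s$. Consequently, for all $i,j\ge0$,
$$
\big\|E[\chi_u^i\chi^j_{u'}|\mathcal F_s]-E\chi_u^i\chi^j_{u'}\big\|_2\lesssim\psi(u)+\psi(u'),\qquad\psi(u)=u^{H-1}+u^{2H-2}.\tag{19}
$$

*Step 3: the second moment.* We have $E[V^{\otimes2}|\mathcal F_s]=J+J^\top$, where
$$
J=\sum_{i,j}b_ib_j\iint_{0<u<u'<K}E\Big[E\big[g_i(s+\eta u)\otimes g_j(s+\eta u')\,\big|\,\mathcal G_s\big]\,\chi_u^i\chi^j_{u'}\,\Big|\,\mathcal F_s\Big]\,du\,du'.
$$
Let $x=X_s$ and $F_{ij}=P^x_u(g_i^x\otimes P^x_{u'-u}g_j^x)(Y_s)$. This variable is $\mathcal F_s$-measurable. Applying Lemma 4(a) twice gives
$$
\|F_{ij}\|_2\lesssim e^{-\kappa(u'-u)},\qquad\|F_{jj}-\mathsf C_j(x,u'-u)\|_2\lesssim e^{-\kappa u}e^{-\kappa(u'-u)}.
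$$
We make three successive replacements in $J$, measuring errors in $L^1$.

1. Replace the inner conditional expectation by $F_{ij}$. By (11), the error is $O(K^{4-2H}\Delta^H)=o(1)$.
2. Take $F_{ij}$ outside the conditional expectation, and replace $E[\chi_u^i\chi_{u'}^j|\mathcal F_s]$ by its mean. By (19), the error is $O(\int_0^K\psi)=O(K^H)$. Only the terms with $i=j$ remain.
3. Replace $F_{jj}$ by $\mathsf C_j(x,u'-u)$. The error is $O(1)$, because $(1+v^{2H-2})e^{-\kappa v}$ is integrable.

Therefore
$$
\frac JK=\int_0^K\Big(1-\frac vK\Big)\Big(b_0^2\,\mathsf C_0(x,v)+(1-b_0^2)\,\Theta_K(v)\sum_{j\ge1}\mathsf C_j(x,v)\Big)dv+o(1).
$$
Since $|\mathsf C_j(x,v)|\lesssim\langle x\rangle^2e^{-\kappa v}$, dominated convergence gives $(J+J^\top)/K=\Gamma(X_s)+o(1)$, uniformly in $s$.

*Step 4: the cross moment.* Condition first on $\mathcal G_s$ and use (10):
$$
\big\|E[V\otimes\tilde W_K|\mathcal F_s]\big\|_1\lesssim K^{1-H}K^{1/2}\int_0^K(e^{-\kappa u}+\eta^\alpha)\,du\lesssim K^{3/2-H}=o(K).\qquad∎
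$$

**Proposition 14.** Jointly with $W$, the process $M$ converges in law in $\mathcal C^\beta$ to $\int_0^\cdot\Gamma(\bar X)^{1/2}d\hat B$, where $\hat B$ is a Brownian motion independent of $W$.

*Proof. Step 1: conditional moments.* Fix $s<t$. For small $\eta$, choose $n$ so that $\Delta=2^{-n}h$ is as in Lemma 13. By (7) and (13),
$$
\Big\|\sum_{[u,v]\in\mathcal D_n}E[M_{u,v}|\mathcal F_u]\Big\|_2\lesssim2^{n/2}\eta^{1/2}+\eta^{\alpha-1/2}\lesssim K^{-1/2}+\eta^{\alpha-1/2}\to0.
$$
Thus, up to $o(1)$ in $L^2$, $M_{s,t}$ is the sum of the martingale differences $M_{u,v}-E[M_{u,v}|\mathcal F_u]$. Also $\|E[M_{u,v}|\mathcal F_u]\|_2^2=o(\Delta)$ by (13).

By (17), (18) and Lemma 5,
$$\sum_{[u,v]\in\mathcal D_n}\Delta\,\Gamma(X_u)-\int_s^t\Gamma(\bar X_u)\,du\to0\quad\text{in }L^1.$$
Orthogonality of martingale differences and Lemma 13 now give, in $L^1$,
$$
\begin{gathered}
E[M_{s,t}|\mathcal F_s]\to0,\qquad E[M_{s,t}\otimes W_{s,t}|\mathcal F_s]\to0,\\
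E\Big[M_{s,t}^{\otimes2}-\int_s^t\Gamma(\bar X_u)\,du\,\Big|\,\mathcal F_s\Big]\to0.
\end{gathered}\tag{20}
$$

*Step 2: limit points.* By (12), $M$ is tight in $\mathcal C^\beta$ and bounded in every $L^p$. Let $(W,M^*)$ be a limit point of $(W,M)$. The law of $W$ is fixed. So Lusin's theorem lets us adjoin to the convergence any measurable function of $W$ with values in a Polish space. We adjoin $W^H$, $\bar X$ and $A^{\epsilon_*}$, which lie in a separable closed subspace of $\mathcal C^\alpha$.

Test (20) against bounded continuous functionals of $(W,M)$ up to time $s$, and pass to the limit using uniform integrability. In the filtration generated by $(W,M^*)$, the process $W$ is a Brownian motion and $M^*$ is a continuous martingale with
$$
\langle M^*\rangle_t=\int_0^t\Gamma(\bar X_u)\,du,\qquad\langle M^*,W\rangle=0.
$$

*Step 3: identification.* We use the standard argument for conditionally Gaussian martingales [J]. For a deterministic step function $\varphi$, let
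$$
\mathcal E_t=\exp\Big(i\int_0^t\varphi\cdot dM^*+\frac12\int_0^t\varphi^\top\Gamma(\bar X)\varphi\,du\Big),\qquad T_N=T\wedge\inf\{t:|\bar X_t|\ge N\}.
$$
The stopped process $\mathcal E_{\cdot\wedge T_N}$ is a bounded martingale orthogonal to $W$.

Every bounded functional $G$ of $(W_u)_{u\le T}$ is a functional of $(W_u)_{u\le0}$ plus an Itô integral against $W$ on $[0,T]$. Hence $E[G\,\mathcal E_{T_N}]=E[G]$. This says that $E[\mathcal E_{T_N}|W]=1$.

The events $\{T_N=T\}$ are determined by $W$ and increase to an event of probability one. It follows that
$$
E\Big[\exp\Big(i\int_0^T\varphi\cdot dM^*\Big)\,\Big|\,W\Big]=\exp\Big(-\frac12\int_0^T\varphi^\top\Gamma(\bar X)\varphi\,du\Big).
$$
This identifies the law of every limit point. ∎

**Proof of Theorem 2.** By (17), $(X-\bar X^\epsilon)/\rho-\mathcal S_{A^\epsilon}M\to0$ in $\mathcal C^\beta$, in probability. We have shown that $A^\epsilon\to A^{\epsilon_*}$ in probability, and that $(W^H,A^{\epsilon_*},M)$ converges in law to $(W^H,A^{\epsilon_*},M^*)$. Continuity of $\mathcal S$ gives the limit $Z=\mathcal S_{A^{\epsilon_*}}M^*$, which solves the stated equation. ∎

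**Proof of the lower bound in Theorem 1.** Suppose the bound fails. Then $\rho^{-1}E\sup|X-\bar X^\epsilon|\to0$ along a sequence with $\eta\to0$. Pass to a subsequence to which Theorem 2 applies. Its limit is $Z=0$, so
$$M^*=Z-\int_0^\cdot dA^{\epsilon_*}Z=0.$$
Hence $\int_0^T\Gamma(\bar X_u)\,du=0$, and $\Gamma(x_0)=0$ by continuity. But $\Sigma_0(x_0)$ and $\Sigma_H(x_0)$ are nonzero and positive semidefinite by Lemma 5. This is a contradiction. ∎

**Proof of Corollary 3.** Write
$$X-\bar X^0=(X-\bar X^\epsilon)+(\bar X^\epsilon-\bar X^0).$$
The moment bound follows from (17), (18) and $\rho^2\le\epsilon+\eta$.

Since $H>1/2$, we have $\rho^2/(\epsilon+\eta)\to\lambda$. If $\lambda=0$, the first term is negligible by (17). If $\lambda>0$, Theorem 2 applies to it with $\epsilon_*=0$ and $\nu=1$, jointly with $W^H$. In both cases the second term is given by (18). Adding the two limits proves the claim. ∎

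## 8. The proofs under (B)

Under (B), read "tame" as "measurable and uniformly polynomially bounded". The additional regularity in (A) was used in four places, each of which simplifies.

1. **Lemmas 4 and 5.** The proofs of (4) and Lemma 4(a) are unchanged. Parts (b)–(d) served only to prove Lemmas 5 and 7 and to verify the hypothesis of Lemma 7. Now $\bar\sigma$ and $\Sigma_H$ are constant. The regularity of $\bar c$ and $\Sigma_0$ follows by differentiation under the integral and dominated convergence. Local elliptic regularity makes $\Phi$ a $C^2$ solution of the Poisson equation, so the remaining arguments in Lemma 5 apply.

2. **Lemma 7.** The process $Y$ solves a well-posed autonomous martingale problem in the filtration $\mathcal G$. It is therefore Markov in that filtration and independent of $W$. The left side of Lemma 7 vanishes for all measurable test functions of polynomial growth.

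3. **Formula (9).** The only integrands needed are $U=\sigma(Y)$ and $U=\sigma(Y)-\bar\sigma$. Condition on $Y$. Young's convolution inequality bounds the $L^2$ norm of $\int_s^tU\,dW^H-\int_s^tU\zeta^\ell\,dv$ by $C\ell^{H-1/2}\|U\|_{L^2[0,T]}$. This proves (9).

4. **Finiteness of $N$ in Proposition 9.** Conditional Gaussianity, (4) and Minkowski's inequality give $\|\int_s^t\sigma(Y)\,dW^H\|_p\lesssim h^H$. So this integral has a $\mathcal C^\alpha$ norm with all moments. The drift has $\mathcal C^\alpha$ seminorm at most $C(1+[X]_\alpha^\gamma)\|\langle Y\rangle^q\|_{L^{1/(1-\alpha)}[0,T]}$. Hence again $[X]_\alpha\le\Xi'(1+[X]_\alpha^\gamma)$ with $\Xi'$ having all moments.

All other steps are unchanged. This completes the proofs of Theorems 1 and 2 and Corollary 3. ∎
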